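\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title{A Littlewood--Richardson rule for the periplectic Lie supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every composition multiplicity in the tensor product of two finite-dimensional simple modules of the periplectic Lie supergroup $P(n)$ is the number of ways to reduce one explicit $\mathfrak{sl}_3$-web to another. The rule has no signs and requires no typicality assumption.

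\medskip
\noindent\textsc{R\'esum\'e.}
Toute multiplicit\'e de Jordan--H\"older dans le produit tensoriel de deux modules simples de dimension finie du supergroupe p\'eriplectique $P(n)$ compte les r\'eductions d'une $\mathfrak{sl}_3$-toile explicite en une autre. Cette r\`egle est sans signes et sans hypoth\`ese de typicit\'e.
\end{abstract}

\maketitle

\section{Introduction}

Schur polynomials are the characters of the simple polynomial $GL(n)$-modules. The Littlewood--Richardson rule multiplies them: it expresses every tensor product multiplicity as the cardinality of an explicit set. The same rule holds for the simple summands of tensor powers of the natural $GL(m|n)$-module \cite{BR,Se}, and a shifted version \cite{St} holds for the queer supergroup. In all these cases the tensor products are completely reducible.

The full category of finite-dimensional modules over a supergroup is rarely semisimple. Its Grothendieck ring was identified with a ring of supersymmetric functions by Sergeev and Veselov \cite{SV} in the basic classical case, and by Im, Reif and Serganova \cite{IRS} for $P(n)$. These theorems describe the ring, but they do not say how to multiply the classes of two simple modules. For $GL(m|n)$ there are answers for special families, in small rank, and up to summands of superdimension zero; see \cite{HW1,HW2}. To our knowledge, no rule without signs covering all simple modules in all ranks has been found for any of the series $GL(m|n)$, $OSp(m|2n)$, $Q(n)$ and $P(n)$.

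For $P(n)$, tensoring with the natural module and the composition factors of Kac modules were worked out in \cite{BDE}. Hwang and Kwon \cite{HK} then wrote the simple characters as alternating sums of Kac characters. This gives alternating expressions for the numbers
\[
c_{\lambda\mu}^{\nu}:=[L(\lambda)\otimes L(\mu):L(\nu)].
\]

In this paper, we give a counting rule for all of them. After a twist by one-dimensional modules, we may assume that $\lambda,\mu,\nu$ are partitions with at most $n$ parts. The rule uses Kuperberg's $\mathfrak{sl}_3$-webs \cite{Ku}, which are planar bipartite trivalent graphs. To $\nu$ we attach a web $M_\nu$. It is a triangular piece of the hexagonal lattice with $N$ legs on each side, together with two more vertices for each box of $\nu$. To $(\lambda,\mu)$ we attach a web $W_{\lambda\mu}$ without square faces. A \emph{reduction tree} of a web is obtained by repeatedly replacing a square face by its two smoothings,
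\[
\begin{tikzpicture}[scale=.3,baseline=-3pt,thick]
\draw (-1,-1) rectangle (1,1);
\draw (1,1)--(1.8,1.8) (-1,1)--(-1.8,1.8) (1,-1)--(1.8,-1.8) (-1,-1)--(-1.8,-1.8);
\end{tikzpicture}
\quad\longrightarrow\quad
\begin{tikzpicture}[scale=.3,baseline=-3pt,thick]
\draw (-1.8,1.8) to[out=-45,in=-135] (1.8,1.8);
\draw (-1.8,-1.8) to[out=45,in=135] (1.8,-1.8);
\end{tikzpicture}
\quad\text{and}\quad
\begin{tikzpicture}[scale=.3,baseline=-3pt,thick]
\draw (-1.8,1.8) to[out=-45,in=45] (-1.8,-1.8);
\draw (1.8,1.8) to[out=-135,in=135] (1.8,-1.8);
\end{tikzpicture}\ ,
\]
and abandoning a branch when a bigon or a closed component appears. The full definitions are in Section~\ref{sec:webs}.

\begin{theorem}\label{thm:main}
Let $N>n\ge1$, and let $\lambda,\mu,\nu$ be partitions contained in the $n\times(N-n)$ rectangle. Then $c_{\lambda\mu}^\nu$ is the number of leaves equal to $W_{\lambda\mu}$ in any reduction tree of $M_\nu$.
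\end{theorem}

When $|\nu|=|\lambda|+|\mu|$, this number is the classical Littlewood--Richardson coefficient. We write $\lambda^t$ for the transposed partition.

\begin{corollary}\label{cor:main}
Let $\lambda,\mu,\nu$ be partitions.
\begin{enumerate}
\item The number $c_{\lambda\mu}^\nu$ is the same for all $n$ such that $\lambda,\mu,\nu$ have at most $n$ parts, and $c_{\lambda\mu}^\nu=c_{\lambda^t\mu^t}^{\nu^t}$.
\item As a function of three Young diagrams, $c_{\lambda\mu}^\nu$ belongs to $\#\mathsf P$.
\item Let $n=n_1+n_2$, and let $\mu,\alpha,\beta$ be partitions with at most $n,n_1,n_2$ parts. Put $K=|\alpha|+|\beta|+n$. The multiplicity of $L(\alpha)\boxtimes L(\beta)$ in the restriction of $L(\mu)$ to $P(n_1)\times P(n_2)$ is $c_{\lambda\mu}^\nu$, where $\lambda=(K^{n_1})$ and $\nu=(\alpha+(K^{n_1}),\beta)$.
\end{enumerate}
\end{corollary}

The only substantial input from representation theory is the decomposition of thin Kac modules in \cite{BDE}. It identifies the basis dual to the simple modules with a basis of cap diagrams at $q=\sqrt{-1}$. We then show that the colourings of the hexagonal web define the coproduct dual to the tensor product. These colourings are a form of the puzzles of Knutson, Tao and Woodward \cite{KTW}, in the $q$-deformation due to Knutson and Zinn-Justin \cite{KZ}, and our Yang--Baxter argument is adapted from \cite{ZJ,KZ}. At $q=\sqrt{-1}$ the weights of puzzles cancel heavily. The main new step removes this cancellation: each web in Kuperberg's basis contributes either nothing or exactly one pair of cap diagrams.

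\section{The periplectic Lie supergroup and its simple modules}

\subsection{Simple modules}
We work over $\mathbb C$. The Lie superalgebra $\g$ of $P(n)$ consists of the matrices $\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)\in\mathfrak{gl}(n|n)$ with $B^t=B$ and $C^t=-C$. The blocks $C,A,B$ give a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\mathfrak{gl}(n)$. Let $\mathfrak b_0\subset\g_0$ be the standard Borel subalgebra.

Up to the parity shift $\Pi$, the finite-dimensional simple $P(n)$-modules are indexed by the \emph{dominant weights} $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$. The module $L(\lambda)$ has highest weight $\lambda$ for $\mathfrak b_0\oplus\g_{-1}$. The symbol $[X:L(\lambda)]$ counts composition factors of both parities. No information is lost in this way. Indeed, put $|\lambda|=\sum\lambda_i$ and take all highest weight vectors even. Then the grading of $\g$ shows that $L(\nu)$ occurs in $L(\lambda)\otimes L(\mu)$ only as $\Pi^{(|\nu|-|\lambda|-|\mu|)/2}L(\nu)$.

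\subsection{Thin Kac modules}
Let $V(\lambda)$ be the simple $\g_0$-module whose character is the Schur polynomial $s_\lambda(x_1,\dots,x_n)$. The thin Kac module $\nabla(\lambda)=\operatorname{Coind}_{\g_0\oplus\g_1}^{\g}V(\lambda)$ has socle $L(\lambda)$ and character
\[
\ch\nabla(\lambda)=\cR\,s_\lambda,\qquad \cR=\prod_{i<j}(1+x_ix_j);
\]
see \cite[Sec.~3.1]{BDE}. Hence, for a partition $\lambda$, the character of $L(\lambda)$ is a polynomial, equal to $s_\lambda$ plus terms of higher degree.

Tensoring with the one-dimensional module $L(1^n)$ adds $(1^n)$ to the highest weight. It therefore suffices to compute $c_{\lambda\mu}^\nu$ when $\lambda$ and $\mu$ are partitions, and then only partitions $\nu$ occur.

\subsection{Weight diagrams}
Let $\rho=(n-1,\dots,1,0)$. The weight diagram $d_\lambda$ has the symbol $\bullet$ at the integers $(\lambda+\rho)_i$ and the symbol $\circ$ at all other integers. Read $\circ$ as an opening bracket and $\bullet$ as a closing bracket. The $n$ matched pairs $(l,r)$, $l<r$, are the \emph{caps} of $d_\lambda$; cf.\ \cite{ES}. The \emph{children} of a cap are the maximal caps strictly inside it.

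For a cap $\sigma=(l,r)$, let $G(\sigma)$ consist of $r$ and the left ends of the children of $\sigma$. These sets are pairwise disjoint. Let $\blacktriangle(\lambda)$ be the set of dominant weights $\gamma$ such that $d_\gamma$ has exactly one $\bullet$ in each $G(\sigma)$.

\begin{theorem}[{\cite[Thm.~6.3.3]{BDE}}]\label{thm:Kac}
One has $[\nabla(\gamma):L(\lambda)]=1$ if $\gamma\in\blacktriangle(\lambda)$, and $[\nabla(\gamma):L(\lambda)]=0$ otherwise.
\end{theorem}

In \cite{BDE} this is stated with solid arrows. An arrow goes from a $\bullet$ at $r$ to $j<r$ when the interval $[j,r-1]$ is a balanced bracket sequence. These $j$ are the left ends of the children of the cap ending at $r$, so the two statements agree.

Note that $\gamma\in\blacktriangle(\lambda)$ implies $\gamma_i\le\lambda_i$ for all $i$. For a partition $\eta$, expand the power series $\cR^{-1}\ch L(\eta)=\sum_\gamma m_{\eta\gamma}s_\gamma$ over partitions, and put $m_{\eta\gamma}=0$ for all other $\gamma$. The simple characters indexed by partitions form a topological basis of the symmetric power series. So Theorem~\ref{thm:Kac} gives, for partitions $\eta$ and $\lambda$,
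\begin{equation}\label{eq:inverse}
\sum_{\gamma\in\blacktriangle(\lambda)}m_{\eta\gamma}=\delta_{\eta\lambda}.
\end{equation}

\subsection{The dual of the Grothendieck ring}
Fix $N>n$ and $q=\sqrt{-1}$. Let $\cP$ be the set of partitions in the $n\times(N-n)$ rectangle. For $\lambda\in\cP$ we also write $d_\lambda$ for the word formed by the symbols at positions $0,\dots,N-1$. These words are all the words of length $N$ in $\circ,\bullet$ with $n$ letters $\bullet$. Let $H$ be the vector space having them as a basis.

Call a cap \emph{inner} if both of its ends lie in $[0,N-1]$, and set
\[
b_\lambda=\sum_{J}q^{-|J|}\,d_\lambda^{\,J}\in H .
\]
Here $J$ runs over the sets of inner caps of $d_\lambda$, and $d_\lambda^{\,J}$ is obtained by exchanging the two symbols on each cap in $J$. By triangularity, the $b_\lambda$ form a basis of $H$. Let $\epsilon:H\to\mathbb C$ be the coefficient of $b_\emptyset$ in this basis.

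Let $u_0,\dots,u_{N-1}$ be the standard basis of $\mathbb C^N$. Put $u_j=0$ for $j<0$, and let $Xu_j=u_{j-1}$. We identify the word having $\bullet$ at $j_1<\dots<j_n$ with $u_{j_1}\wedge\dots\wedge u_{j_n}$. Then $H$ is the space of antisymmetric tensors in $(\mathbb C^N)^{\otimes n}$. Symmetric power series in $x_1,\dots,x_n$ act on it, with $x_i$ acting as $X$ on the $i$-th factor.

\begin{proposition}\label{prop:dual}
For $\lambda\in\cP$ and any partition $\eta$ with at most $n$ parts,
\[
\epsilon(\ch L(\eta)\cdot b_\lambda)=\delta_{\eta\lambda}.
\]
\end{proposition}

\begin{proof}
Put $\omega_j=u_j+q^{-1}u_{j-1}$. Then $\omega_0,\dots,\omega_{N-1}$ is a basis of $\mathbb C^N$ and $X\omega_j=\omega_{j-1}$. Let $\omega_\gamma$ be the increasing wedge of the $\omega_j$ over the positions of $\bullet$ in $d_\gamma$. It vanishes if $\gamma_n<0$. We claim that
\begin{equation}\label{eq:omega}
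b_\lambda=\sum_{\gamma\in\blacktriangle(\lambda)}\omega_\gamma .
\end{equation}
For a cap $\sigma=(l,r)$ of $d_\lambda$, define
\[
y_\sigma=\sum_{l<j\le r}q^{r-j}\omega_j=u_r+(-1)^{(r-l-1)/2}q^{-1}u_l,
\qquad
z_\sigma=\sum_{j\in G(\sigma)}(-1)^{(r-j)/2}\omega_j .
\]
The interval $(l,r]$ is the disjoint union of $G(\sigma)$ and the intervals $(l',r']$ of the children $\sigma'$ of $\sigma$. So $y_\sigma-z_\sigma$ is a linear combination of these $y_{\sigma'}$. Ordering the caps by their right ends, we get $\bigwedge_\sigma y_\sigma=\bigwedge_\sigma z_\sigma$.

Expand both sides and sort the factors. The factor $u_l$ from $y_\sigma$ has to pass the factors of the $(r-l-1)/2$ caps inside $\sigma$. The factor $\omega_j$ from $z_\sigma$ has to pass those of the $(r-j)/2$ caps contained in $[j,r-1]$. The resulting signs cancel the displayed ones, which proves \eqref{eq:omega}.

Let $\epsilon_0$ be the coefficient of $\omega_\emptyset$ in the basis $(\omega_\gamma)_{\gamma\in\cP}$. For the pairing $\langle x^i,\omega_j\rangle=\delta_{ij}$, the operator $X$ is adjoint to multiplication by $x$. Hence the formula $s_\eta\det(x_i^{\rho_j})=\det(x_i^{\eta_j+\rho_j})$ gives $\epsilon_0(s_\eta\,\omega_\gamma)=\delta_{\eta\gamma}$. By \eqref{eq:inverse} and \eqref{eq:omega},
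\[
\epsilon_0(\cR^{-1}\ch L(\eta)\cdot b_\lambda)=\delta_{\eta\lambda}.
\]
The case $\eta=\emptyset$ shows that $\epsilon=\epsilon_0\circ\cR^{-1}$.
\end{proof}

\subsection{Hecke operators}
Let $U$ be a vector space with a totally ordered basis of \emph{letters}. We use the alphabets $\circ<\bullet$ and $1<2<3$, and we write tensors as words. For $a<b$ put $\iota_{ab}=\iota_{ba}=ab+q^{-1}ba$, and define $E\in\operatorname{End}(U\otimes U)$ by
\[
E(aa)=0,\qquad E(ab)=q\,\iota_{ab},\qquad E(ba)=\iota_{ab}.
\]
Let $E_k$ act as $E$ on the $k$-th and $(k+1)$-st letters of a word. Its matrix is symmetric. Up to normalization, these operators give Jimbo's action of the Hecke algebra \cite{Ji}. Since $q+q^{-1}=0$, they satisfy
\begin{equation}\label{eq:Hecke}
E_k^2=0,\qquad E_kE_{k+1}E_k-E_k=E_{k+1}E_kE_{k+1}-E_{k+1}.
\end{equation}
On $H$, the operator $E_j$ acts at the positions $j-1$ and $j$.

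List the boxes of $\nu\in\cP$ so that every initial segment of the list is a Young diagram. If the $s$-th box lies in row $i$ and column $k$, put $j_s=n+k-i$. The next lemma belongs to the graphical calculus of \cite{FK}.

\begin{lemma}\label{lem:boxes}
One has $b_\nu=E_{j_{|\nu|}}\cdots E_{j_1}d_\emptyset$.
\end{lemma}

\begin{proof}
We have $b_\emptyset=d_\emptyset$. Adding the $s$-th box changes $\bullet\circ$ to $\circ\bullet$ at the positions $j_s-1,j_s$, and creates a cap there. If both positions lay on inner caps, their former partners become joined. If only one did, its former partner no longer lies on an inner cap. All other inner caps are unchanged.

Write $E=\iota\pi$, where $\iota=\iota_{\circ\bullet}$, $\pi(\bullet\circ)=1$, $\pi(\circ\bullet)=q$ and $\pi(\circ\circ)=\pi(\bullet\bullet)=0$. For either letter $a$ we have $(1\otimes\pi)(\iota\otimes a)=a=(\pi\otimes1)(a\otimes\iota)$. These identities and $\pi(\bullet\circ)=1$ show that $E_{j_s}$ has the effect just described.
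\end{proof}

\subsection{Transfer operators}\label{sec:transfer}
For $t\in\mathbb C^\times$, put $R_k(t)=1+tE_k$. On words of length $N+1$ define
\[
S(t)=R_N(t)\cdots R_1(t),\qquad S'(t)=R_1(t)\cdots R_N(t)=S(-t)^{-1}.
\]
Thus $S'(t)$ is the transpose of $S(t)$. For letters $c,d$, define operators on words $\bx$ of length $N$ by
\[
S(t)(c\otimes\bx)=\sum_d S_{dc}(t)\bx\otimes d,\qquad
S'(t)(\bx\otimes c)=\sum_d d\otimes S'_{dc}(t)\bx .
\]
We think of an auxiliary letter that travels through $\bx$, entering as $c$ and leaving as $d$. Both $S_{dc}$ and $S'_{dc}$ add a letter $c$ to the content of a word and remove a letter $d$. If $\bx$ does not contain $c$, then a letter $c$ that enters and leaves must be carried through every position, so
\begin{equation}\label{eq:absent}
S_{cc}(t)\bx=S'_{cc}(t)\bx=t^N\bx .
\end{equation}

\begin{lemma}\label{lem:transfer}
The operator $\Phi(t):=S'_{\circ\circ}(t)$ acts on $H$ as $\prod_{i=1}^n\frac{t+x_i}{1-tx_i}$. Moreover, $S_{\bullet\bullet}(t)=t^N\Phi(1/t)$ on $H$.
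\end{lemma}

\begin{proof}
Identify the words of length $N+1$ in $\circ,\bullet$ with the standard basis of $\bigwedge\mathbb C^{N+1}$. The matrix $\left(\begin{smallmatrix}1+tq^{-1}&t\\t&1+tq\end{smallmatrix}\right)$ has determinant $1$. So $R_k(t)$ is the automorphism of the exterior algebra induced by this matrix on two adjacent coordinates. Therefore $\Phi(t)=\bigwedge^n g$, where $g$ is the same operator on words with one $\bullet$. That $\bullet$ either stays in place, or is picked up and dropped $k$ positions to the left. This gives
\[
g=t+(1+t^2)\sum_{k\ge1}t^{k-1}X^k=\frac{t+X}{1-tX}.
\]

For the second statement, we list the nonzero weights at one position. The pairs record the auxiliary letters on its left and on its right.
\[
\begin{array}{l|cc|cc}
\text{letter of the word}&\multicolumn{2}{c|}{S(t)}&\multicolumn{2}{c}{t^NS'(1/t)}\\ \hline
a\to a&(a,a)&1&(b,b),\ b\ne a&1\\
a\to a&(b,b),\ b\ne a&t&(a,a)&t\\
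\circ\to\bullet&(\bullet,\circ)&1+tq^{-1}&(\circ,\bullet)&q(1+tq^{-1})\\
\bullet\to\circ&(\circ,\bullet)&1+tq&(\bullet,\circ)&q^{-1}(1+tq)
\end{array}
\]
Exchanging $\circ$ and $\bullet$ among the auxiliary letters matches the two columns, up to the factors $q^{\pm1}$. These cancel, because the last two rows occur equally often.
\end{proof}

\section{Webs for $P(n)$}\label{sec:webs}
We define the webs that appear in Theorem~\ref{thm:main}, and we attach a tensor to every web.

\subsection{Reduction trees}
A \emph{web} is a finite directed graph in the closed upper half-plane, taken up to isotopy. Its vertices on the boundary line are univalent sources, called \emph{boundary points}. Every other vertex is a trivalent source or a trivalent sink. Loops without vertices are not allowed. The unbounded face is the \emph{outer face}. A \emph{bigon} or a \emph{square} is a bounded face that avoids the boundary line and is a disc with two or four sides.

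A web is \emph{null} if it has a bigon or a \emph{closed component}, that is, a component without boundary points. It is \emph{reduced} if it is not null and has no square.

A web that is not null has no double edge. Indeed, consider the disc bounded by a double edge and the remaining edge at each of its two vertices. If neither enters the disc, there is a bigon or a closed component inside. If both do, the double edge lies on a closed component. It is impossible that exactly one does, as one sees by counting modulo $3$ the edges at the sources and at the sinks inside the disc.

A square has two \emph{smoothings}: remove it and join its four legs in adjacent pairs. If the web is not null, this creates no loop without vertices, since there is no double edge. A \emph{reduction tree} of a web $w$ is a binary tree of webs with root $w$, formed as follows. Null and reduced webs are leaves. In any other web we choose a square, and the children are its two smoothings. Each step removes four vertices, so the tree is finite.

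\subsection{Reduced webs}
A \emph{tripod} is a sink joined to three boundary points. An \emph{$I$} is an edge from a trivalent source to a sink, together with its two incoming and two outgoing legs.

Let $T$ be a lattice word with $N$ copies of each of $1,2,3$. This means that every prefix has at least as many $1$'s as $2$'s, and at least as many $2$'s as $3$'s. Write $T$ along the boundary line. Using bracket matching, join every $2$ to a $1$ on its left by a semicircle, called a \emph{first arc}. In the same way, join every $3$ to a $2$ on its left by a \emph{second arc}. At each $2$, lift the meeting point of the two arcs slightly and join it to the boundary. This produces $N$ tripods, in which first arcs point to the right and second arcs point to the left. Every crossing involves one first and one second arc. Replace each crossing by an $I$, and call the resulting web $W(T)$.

The \emph{depth} of a face is the least number of edges crossed by a path from it to the outer face.

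\begin{theorem}[Khovanov--Kuperberg \cite{KK}, Tymoczko \cite{Ty}]\label{thm:KKT}
The map $T\mapsto W(T)$ is a bijection onto the reduced webs with $3N$ boundary points. The $k$-th letter of $T$ is $1$, $2$ or $3$ according as the depth increases, stays the same or decreases when one passes the $k$-th boundary point from left to right.
\end{theorem}

For a word $\bx$ in $\circ,\bullet$, let $\bx^{ab}$ be the result of the substitution $\circ\mapsto a$, $\bullet\mapsto b$. For $\lambda,\mu\in\cP$ we define a lattice word and a reduced web by
\[
T_{\lambda\mu}=\underbrace{1\cdots1}_{n}\ d_\lambda^{12}\ d_\mu^{23}\ \underbrace{3\cdots3}_{N-n},
\qquad
W_{\lambda\mu}=W(T_{\lambda\mu}).
\]

\subsection{The webs $M_\nu$}
To \emph{attach an $I$} at two adjacent boundary points is to glue the outgoing legs of an $I$ to them. Its incoming legs start at two new boundary points.

Cut an equilateral triangle into $N^2$ unit triangles. Let $M=M^{(N)}$ be the dual graph, with one leg across each of the $3N$ boundary segments. We regard $M$ as a web whose outer face is a corner of the triangle. From left to right, its boundary points form three groups $\sA,\sB,\sC$ of size $N$, one for each side. Adding a row of unit triangles along $\sB$ gives the following recursion.
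\begin{quote}
$(*)$ To obtain $M^{(N)}$ from $M^{(N-1)}$, insert a tripod between $\sA$ and $\sB$. Then move its right leg past the $N-1$ old points of $\sB$, attaching an $I$ at each step.
\end{quote}

Number the points of $\sC$ by $0,\dots,N-1$ from \emph{right to left}. For $\nu\in\cP$, let $j_1,\dots,j_{|\nu|}$ be as in Lemma~\ref{lem:boxes}. Attach an $I$ to $M$ at the points $j-1,j$ of $\sC$, successively for $j=j_{|\nu|},\dots,j_1$. Then move the last $n$ boundary points around to the front, keeping the cyclic order. The result is the web $M_\nu$. Its outer face lies between the points $n-1$ and $n$ of $\sC$. It does not depend on the listing of the boxes, since two boxes that can be listed in either order use disjoint pairs of points.

\begin{example}
For $n=1$ and $N=2$, the web $M_{(1)}$ has one square. Each smoothing consists of two tripods, and their lattice words are $112323=T_{(1)\emptyset}$ and $121233=T_{\emptyset(1)}$.

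For $n=2$ and $N=4$, the reduction of $M_{(2,2)}$ produces $W_{(1)(1)}$ twice. It produces $W_{\lambda\mu}$ once for each of the six pairs of complementary partitions in the $2\times2$ square. The multiplicity $2$ has no classical counterpart. It can be confirmed from $\ch L(1,0)=(1+x_1x_2)(x_1+x_2)$, which gives, up to parity,
\[
[L(1,0)]^2=[L(2,0)]+[L(1,1)]+[L(3,1)]+2[L(2,2)]+[L(3,3)].
\]
\end{example}

\subsection{The tensor of a web}
From now on $U$ has the letters $1,2,3$. A \emph{colouring} of a web labels its edges by $1,2,3$ so that all three colours occur at every trivalent vertex. Reading the colours at the boundary points gives its \emph{boundary word}.

For $a<b$, the edges of colours $a$ and $b$ form disjoint \emph{$ab$-curves}. Orient them along the edges of colour $a$ and against the edges of colour $b$. A closed curve has degree $1$ if it is clockwise, and $-1$ otherwise. An open curve has degree $0$ if it ends to the right of its starting point, and $-1$ otherwise. The degree of a colouring $\kappa$ is the sum of the degrees of all these curves, for all three pairs $a<b$. Equivalently, if there are $m$ boundary points and the legs meet the boundary vertically, then
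\begin{equation}\label{eq:rot}
\deg\kappa=(\text{total clockwise rotation number of the curves})-m/2 .
\end{equation}
Define
\[
\langle w\rangle=\sum_\kappa q^{\deg\kappa}\,(\text{boundary word of }\kappa)\in U^{\otimes m}.
\]
This is the usual state sum for webs \cite{Ku,MOY}. We verify its properties in our conventions.

\begin{lemma}\label{lem:state}
The tensor of a web has the following properties.
\begin{enumerate}
\item Inserting a tripod between two boundary points inserts the tensor
\[
Y=123+q^{-1}(213+132)+q^{-2}(231+312)+q^{-3}\,321 .
\]
\item Attaching an $I$ at the $k$-th and $(k+1)$-st boundary points applies $E_k$.
\item Moving the last boundary point to the front moves the last letter $c$ of each word to the front and multiplies its coefficient by $q^{4-2c}$.
\item If $w$ is null, then $\langle w\rangle=0$.
\item If $w',w''$ are the smoothings of a square in a web $w$ that is not null, then $\langle w\rangle=\langle w'\rangle+\langle w''\rangle$.
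\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), the two old colours must be distinct, say $a<b$ in some order, and the new colours are again $a,b$. Only the $ab$-curves acquire rotation. The old pair and the new pair each contribute $\frac12$ if they read $ab$, and $-\frac12$ if they read $ba$. This gives the matrix of $E$. In (3), only the two curves ending at the moved point change degree. Their total degree changes from $-(3-c)$ to $-(c-1)$.

For (4), it suffices to find an involution on colourings that fixes the boundary word and changes the degree by $\pm2$. If there is a bigon, exchange the colours of its sides. If there is a closed component, fix a vertex on it and exchange the colours on the $12$-curve through this vertex. That curve is reversed. The total rotation of the $13$- and $23$-curves is unchanged: if we draw all angles equal to $120^\circ$, their turns cancel at every vertex, and edges of colours $1$ and $2$ contribute equally.

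For (5), fix the colours outside the square and use \eqref{eq:rot}. Suppose that two adjacent legs have distinct colours $c,d$. The colouring extends over the square only if the legs read $c,c,d,d$ cyclically, and then the extension is unique. In this case exactly one smoothing is compatible with the colours, and it has isotopic curves. Otherwise neither smoothing is compatible.

Suppose now that all four legs have colour $c$. Near the square, the two smoothings contribute the rotations $2-c$ and $c-2$. The square has two extensions. Each has a closed curve around the square, and its orientation is opposite in the two cases. Each also has four curves that join adjacent legs and make a quarter turn. If $c=1$ or $3$, the quarter turns cancel in pairs, leaving $\pm1$. If $c=2$, all four are opposite to the closed curve, leaving $0$. So the contributions agree.
\end{proof}

\subsection{The map $D$}
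For a word $\bz\in H$, let $\overline\bz$ be the word $\bz^{31}$ read backwards. Define $D:H\to H\otimes H$ on words by
\[
D(\bz)=(-1)^n\sum_{\bx,\by}\bigl(\text{coefficient of }\bx^{12}\,\by^{23}\,\overline\bz\text{ in }\langle M\rangle\bigr)\ \bx\otimes\by .
\]
Let $\pr:U^{\otimes3N}\to H\otimes H$ send $T_{\lambda\mu}$ to $d_\lambda\otimes d_\mu$ for $\lambda,\mu\in\cP$, and send all other words to $0$.

\begin{lemma}\label{lem:D}
One has $D(b_\nu)=\pr\langle M_\nu\rangle$ for all $\nu\in\cP$.
\end{lemma}

\begin{proof}
The map $\bz\mapsto\overline\bz$ reverses both the word and the order of the letters. Hence it identifies $E_j$ with the operator $E$ at the points $j-1,j$ of $\sC$. By Lemma~\ref{lem:state}(2),(3), we obtain $\pr\langle M_\nu\rangle$ from $\sum_\bz D(\bz)\otimes\bz$ by applying $E_{j_1}\cdots E_{j_{|\nu|}}$ to the last factor and taking the coefficient of $d_\emptyset$. The sign $(-1)^n=q^{2n}$ in $D$ accounts for moving $n$ letters $1$ to the front. Since the $E_j$ are symmetric, the result is $D(E_{j_{|\nu|}}\cdots E_{j_1}d_\emptyset)$. Now use Lemma~\ref{lem:boxes}.
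\end{proof}

\section{Duality of $D$ and the tensor product}
Lemma~\ref{lem:D} computes $D$ by webs. To prove Theorem~\ref{thm:main}, we also compute it by representation theory.

\begin{theorem}\label{thm:D}
For every $\nu\in\cP$, one has $D(b_\nu)=\sum_{\lambda,\mu\in\cP}c_{\lambda\mu}^\nu\,b_\lambda\otimes b_\mu$.
\end{theorem}

The proof has three steps. First we show that $D$ commutes with symmetric polynomials acting on either factor. Then we compute $\pr$ on reduced webs. Finally we deduce that $D$ is compatible with $\epsilon$.

\begin{proposition}\label{prop:linear}
For every symmetric polynomial $f$, one has $Df=(f\otimes1)D=(1\otimes f)D$.
\end{proposition}

\begin{proof}
Call $F\in U^{\otimes m}$ \emph{transparent} for $(t_1,\dots,t_m)$, with factor $\zeta$, if
\[
R_m(t_m)\cdots R_1(t_1)(v\otimes F)=\zeta\,F\otimes v\qquad\text{for all }v\in U.
\]
We first show that $\langle M\rangle$ is transparent with factor $(-1)^N$ when the points of $\sA,\sB,\sC$ carry the parameters $t,-1/t,t$, respectively.

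Let $c$ be a letter, and let $a<b$ be the other two. Put $Z=\iota_{ca}\otimes\iota_{cb}+q^{-1}\iota_{cb}\otimes\iota_{ca}$. Expanding the definitions gives
\[
E_1(c\otimes Y)=E_3(Y\otimes c)=Z,\qquad E_2Z=c\otimes Y+Y\otimes c,\qquad E_2(c\otimes Y)=E_3Z=0 .
\]
Hence
\[
R_3(t)R_2(-1/t)R_1(t)(c\otimes Y)=R_3(t)(tZ-Y\otimes c)=-Y\otimes c .
\]
So inserting $Y$, with parameters $(t,-1/t,t)$, preserves transparency and multiplies the factor by $-1$. Next, \eqref{eq:Hecke} gives the Yang--Baxter relation
\[
R_{k+1}(t)R_k(-1/t)E_{k+1}=E_kR_{k+1}(-1/t)R_k(t).
\]
Thus, if $F$ is transparent and $(t_k,t_{k+1})=(t,-1/t)$, then $E_kF$ is transparent with these two parameters exchanged and with the same factor. The claim now follows from the recursion $(*)$.

Write $F=\langle M\rangle$. Move the transfer operator of $\sC$ to the other side of the transparency identity, using $S(t)^{-1}=S'(-t)$. Taking $v=3$ and the component with auxiliary letter $3$, we get
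\[
\sum_d\bigl(S_{d3}(t)\otimes S_{3d}(-1/t)\otimes1\bigr)F=(-1)^N\bigl(1\otimes1\otimes S'_{33}(-t)\bigr)F .
\]
Moving the operators of both $\sB$ and $\sC$, and using the letter $2$, we get
\[
\bigl(S_{22}(t)\otimes1\otimes1\bigr)F=(-1)^N\sum_d\bigl(1\otimes S'_{2d}(1/t)\otimes S'_{d2}(-t)\bigr)F .
\]

In both identities, keep only the words $\bx^{12}\by^{23}\overline\bz$ with $\bx,\by,\bz\in H$. The terms with $d\ne3$ in the first sum disappear, since they have a $3$ on $\sA$. The terms with $d\neq2$ in the second sum disappear, since they have a $2$ on $\sC$. The remaining operators preserve the content of each side. Under $\bz\mapsto\overline\bz$, the operator $S'_{33}(-t)$ corresponds to $S_{\circ\circ}(-t)$, which is the transpose of $\Phi(-t)$. With \eqref{eq:absent}, the two identities become
\[
t^N\bigl(1\otimes S_{\bullet\bullet}(-1/t)\bigr)D=(-1)^ND\,\Phi(-t),
\qquad
\bigl(S_{\bullet\bullet}(t)\otimes1\bigr)D=t^N\bigl(1\otimes\Phi(1/t)\bigr)D .
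\]
By Lemma~\ref{lem:transfer}, it follows that $D\,\Phi(t)=(1\otimes\Phi(t))D=(\Phi(t)\otimes1)D$ for all $t\ne0$.

The operators on $H$ that satisfy these two equalities form an algebra. It contains the unipotent operator $t^{-n}\Phi(t)$, and hence its logarithm
\[
\sum_{k=1}^{N-1}\frac{t^k-(-t)^{-k}}{k}\,(x_1^k+\dots+x_n^k).
\]
The coefficients are linearly independent functions of $t$, and the power sums of degree at least $N$ act as zero. So the algebra contains all power sums, and therefore all symmetric polynomials.
\end{proof}

The second step is the source of positivity.

\begin{proposition}\label{prop:pr}
One has $\pr\langle W_{\lambda\mu}\rangle=b_\lambda\otimes b_\mu$ for $\lambda,\mu\in\cP$. For every other reduced web $w$ with $3N$ boundary points, $\pr\langle w\rangle=0$.
\end{proposition}

\begin{proof}
Call a word with $N$ copies of each letter \emph{split} if its first $N+n$ letters include all the $1$'s and no $3$. Every $T_{\lambda\mu}$ is split. We determine all colourings of $W(T)$ whose boundary word is split.

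Draw $W(T)$ with semicircles, making the modifications at the sinks and at the crossings inside very small discs. A vertical line is \emph{generic} if it misses these discs and the boundary points. The discs cut the arcs into segments, and every segment meets a generic line.

Fix a colouring and a generic line $\ell$. To the left of $\ell$, let $t_c$ be the number of letters $c$ in $T$, and let $p_c$ be the number of boundary points of colour $c$. Let $r_c$ and $s_c$ count the first and the second arcs that cross $\ell$ with colour $c$. Then $\sum r_c=t_1-t_2$ and $\sum s_c=t_2-t_3$. To the left of $\ell$, the sinks outnumber the trivalent sources by $t_2$. Each of these vertices meets one edge of colour $c$, so $p_c+s_c-r_c=t_2$. For $c=1$ and $c=3$ this reads
\begin{equation}\label{eq:flux}
t_1-p_1=r_2+r_3+s_1,\qquad p_3-t_3=r_3+s_1+s_2 .
\end{equation}

Suppose that the boundary word is split. Let $\ell_0$ be a generic line with exactly $N+n$ boundary points on its left. At $\ell_0$ we have $p_1=N$ and $p_3=0$. So \eqref{eq:flux} gives $t_1=N$ and $t_3=0$, that is, $T$ is split.

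At $\ell_0$ and to its left we have $p_3=0$. By \eqref{eq:flux}, all segments of second arcs there have colour $3$. At $\ell_0$ and to its right we have $p_1=N$, so all segments of first arcs there have colour $1$. At an $I$, the incoming legs and the outgoing legs carry the same pair of colours. At every crossing one of the two arcs keeps its colour, and hence so does the other. Thus every arc has a single colour.

It follows that the three legs of a tripod, from left to right, are coloured
\begin{align*}
&123\ \text{ or }\ 213&&\text{if its sink is to the left of }\ell_0,\\
&123\ \text{ or }\ 132&&\text{if its sink is to the right of }\ell_0.
\end{align*}
Call the second option a \emph{swap}. Conversely, let $T$ be split and choose any set of swaps. Then crossing arcs have distinct colours, so we obtain a unique colouring of $W(T)$, and its boundary word is split.

We compute its degree. Consider a crossing of colours $a,b$, and let $c$ be the third colour. When it is replaced by an $I$, the $ac$- and $bc$-curves pass through as before. The $ab$-curves undergo the oriented smoothing, which preserves total rotation. By \eqref{eq:rot}, the degree is the sum of the degrees of the $N$ tripods. It is therefore minus the number of swaps.

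Finally, $\pr$ retains the colourings whose first $n$ boundary colours are $1$ and whose last $N-n$ boundary colours are $3$. If $T$ has a $2$ among its first $n$ letters, then a first arc has both ends there, and one end has colour $2$. The same argument with second arcs applies to the last $N-n$ letters. So $\pr\langle W(T)\rangle=0$ unless $T=T_{\lambda\mu}$ for some $\lambda,\mu\in\cP$. In that case, the permitted swaps are those on the inner caps of $d_\lambda$ and of $d_\mu$. Summing over them gives $b_\lambda\otimes b_\mu$. By Theorem~\ref{thm:KKT}, we have treated all reduced webs.
\end{proof}

Fix a reduction tree of $M_\nu$, and let $a_{\lambda\mu}^\nu$ be the number of its leaves equal to $W_{\lambda\mu}$. By Lemma~\ref{lem:state}(4),(5), the tensor $\langle M_\nu\rangle$ is the sum of the tensors of the reduced leaves. So Lemma~\ref{lem:D} and Proposition~\ref{prop:pr} give
\begin{equation}\label{eq:leaves}
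D(b_\nu)=\sum_{\lambda,\mu\in\cP}a_{\lambda\mu}^\nu\,b_\lambda\otimes b_\mu .
\end{equation}
The last step evaluates one of these coefficients.

\begin{proposition}\label{prop:unit}
One has $(\epsilon\otimes\epsilon)D=\epsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq:leaves}, we must show that $a_{\emptyset\emptyset}^\nu=\delta_{\nu\emptyset}$. The web $M_\emptyset$ is reduced. Its faces correspond to the vertices of the triangular grid. The depth is the grid distance from the vertex of the side $\sC$ that lies $n$ steps from the corner shared with $\sA$. Reading the depths along the boundary gives the lattice word
\[
1^n\,2^n1^{N-n}\,3^n2^{N-n}\,3^{N-n}=T_{\emptyset\emptyset}.
\]
Hence $M_\emptyset=W_{\emptyset\emptyset}$.

Now let $\nu\ne\emptyset$. Since $j_1=n$, the first and the last boundary points of $M_\nu$ are joined to a common vertex. Such a vertex lies on no square, so every web in the reduction tree has the same property. The web $M_\emptyset$ does not have it, because two legs on the same side of the triangle meet different vertices. Thus $a_{\emptyset\emptyset}^\nu=0$.
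\end{proof}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:D}}
We use in turn \eqref{eq:leaves} with Proposition~\ref{prop:dual}, then Proposition~\ref{prop:linear}, then Proposition~\ref{prop:unit}:
\begin{align*}
a_{\lambda\mu}^\nu
&=(\epsilon\otimes\epsilon)\bigl(\ch L(\lambda)\otimes\ch L(\mu)\bigr)D(b_\nu)\\
&=(\epsilon\otimes\epsilon)D\bigl(\ch L(\lambda)\ch L(\mu)\cdot b_\nu\bigr)\\
&=\epsilon\bigl(\ch L(\lambda)\ch L(\mu)\cdot b_\nu\bigr).
\end{align*}
Now $\ch L(\lambda)\ch L(\mu)=\sum_\eta c_{\lambda\mu}^\eta\ch L(\eta)$, where $\eta$ runs over partitions with at most $n$ parts. By Proposition~\ref{prop:dual}, the last expression equals $c_{\lambda\mu}^\nu$. This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:D} follows from \eqref{eq:leaves}. \qed

\subsection*{Proof of Corollary~\ref{cor:main}}
(1) Suppose that $\lambda,\mu,\nu$ fit in an $n\times m$ rectangle, and put $N=n+m$. Reflect all webs in a vertical line. This replaces each $j_s$ by $N-j_s$, so it takes the web $M_\nu$ for $P(n)$ to the web $M_{\nu^t}$ for $P(m)$. By Theorem~\ref{thm:KKT}, reflection reverses a lattice word and exchanges $1$ with $3$. So it takes $W_{\lambda\mu}$ to $W_{\mu^t\lambda^t}$. It also preserves reduction trees. Hence $c_{\lambda\mu}^\nu$ for $P(n)$ equals $c_{\mu^t\lambda^t}^{\nu^t}=c_{\lambda^t\mu^t}^{\nu^t}$ for $P(m)$. Since $n$ and $m$ vary independently, both statements follow.

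(2) Take $n$ and $N$ as small as possible, and always choose the first square in a fixed ordering. The web $M_\nu$ has $N^2+2|\nu|$ trivalent vertices. A leaf is therefore specified by a binary string of length at most $(N^2+2|\nu|)/4$. In polynomial time one can follow such a string, compute the depths, and compare the resulting word with $T_{\lambda\mu}$.

(3) Put $d=|\alpha|+|\beta|$ and $\Delta_n=\prod_{i<j}\frac{x_i-x_j}{1+x_ix_j}$. By \eqref{eq:inverse}, the number $c_{\lambda\mu}^\nu$ is the sum, over $\gamma\in\blacktriangle(\nu)$, of the coefficients of $x^{\gamma+\rho}$ in
\begin{equation}\label{eq:branch}
\Delta_n\ch L(\lambda)\ch L(\mu)=\ch L(\mu)\sum_{\eta\supseteq\lambda}m_{\lambda\eta}\det\bigl(x_i^{\eta_j+\rho_j}\bigr).
\end{equation}
Only the terms with $|\eta|\le|\nu|$ matter. These are the partitions $\eta=(\eta'+(K^{n_1}),\eta'')$ with $|\eta'|+|\eta''|\le d$.

Since $K=d+n$, the caps of such an $\eta$ are those of $\eta''$ together with those of $\eta'$ shifted by $K+n_2$. So on this set of partitions, the triangular matrix of Theorem~\ref{thm:Kac} is a restriction of the tensor product of the matrices for $P(n_1)$ and $P(n_2)$. The set contains every partition lying between two of its members. Inverting therefore gives $m_{\lambda\eta}=m_{\emptyset\eta'}m_{\emptyset\eta''}$. The description of the caps also identifies $\blacktriangle(\nu)$ with $\blacktriangle(\alpha)\times\blacktriangle(\beta)$.

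Expand the determinants in \eqref{eq:branch} along their first $n_1$ columns. In every term except the block diagonal one, some $x_i$ with $i>n_1$ has exponent at least $K+n_2$. Such terms do not contribute, because $(\gamma+\rho)_i<d+n_2$. We may thus replace \eqref{eq:branch} by
\[
(x_1\cdots x_{n_1})^{K+n_2}\,\Delta_{n_1}(x_1,\dots,x_{n_1})\,\Delta_{n_2}(x_{n_1+1},\dots,x_n)\,\ch L(\mu).
\]
By \eqref{eq:inverse} for $P(n_1)$ and $P(n_2)$, the resulting sum of coefficients is the multiplicity of $L(\alpha)\boxtimes L(\beta)$ in $L(\mu)$. \qed

\end{document}
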